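\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\R}{{\mathbb R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf Pfister forms and birational division}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over an infinite field every Pfister form, for instance a sum of $2^n$ real squares, has a composition formula in which a general product can be divided uniquely by either factor.
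\end{abstract}

\section{Introduction}
Let $k$ be an infinite field and let $q$ be an anisotropic nonsingular quadratic form on a $k$-vector space $V$. A bilinear product on $V$ with $q(z*y)=q(z)q(y)$ can exist only in dimensions $1$, $2$, $4$ and $8$; this goes back to Hurwitz (see \cite{Shapiro}). Pfister \cite{Pfister} found that the dimension can be any power of $2$ if the product is linear in $y$ but only rational in $z$. For such a product, solving $z*y=x$ for $y$ is linear algebra. Solving it for $z$ is a nonlinear problem, and Pfister's theorem does not say that it has a unique solution.

Products of this kind on $\R^{2^n}$ have been studied as continuations of the sequence of real, complex, quaternion and octonion numbers \cite{ConwaySmith,Smith}. W.~D.~Smith reports that general division problems are uniquely solvable in his system of dimension $16$, and that this property is lost in dimension $32$ \cite{Smith}. We know of no earlier formula that has it in dimension $32$ or more. In this note we show that nothing forces the loss: unique division of general elements can be had for every Pfister form.

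Write $b(x,y)=q(x+y)-q(x)-q(y)$; \emph{nonsingular} means that $b$ is nondegenerate. Fix $e\in V$ with $q(e)=1$ and put $t(z)=b(z,e)$. A \emph{birational composition} on $(V,q,e)$ is a rational map $S\colon V\dashrightarrow\End(V)$, defined over $k$, such that
\begin{gather}
q(S(z)y)=q(z)q(y), \label{C1}\\
S(z)e=z,\qquad S(z)^2-t(z)S(z)+q(z)=0, \label{C2}\\
S(\alpha z+\beta e)=\alpha S(z)+\beta\qquad(\alpha\neq 0), \label{C3}
\end{gather}
and such that
\begin{equation}
\label{C4}
\mu\colon V\times V\dashrightarrow V\times V,\quad (z,y)\longmapsto (S(z)y,\,y),\qquad\text{is birational.}
\end{equation}
The product is $z*y=S(z)y$, and \eqref{C4} says that $z$ is a rational function of $z*y$ and $y$.

\begin{thmintro}
\label{thm:main}
Let $k$ be an infinite field of any characteristic. Let $(V,q)$ be an anisotropic nonsingular quadratic space of even dimension over $k$, and suppose $q(e)=1$. The following are equivalent:
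\begin{itemize}
\item[i)] $(V,q,e)$ has a birational composition;
\item[ii)] some rational map $S\colon V\dashrightarrow\End(V)$ satisfies \eqref{C1};
\item[iii)] $q$ is a Pfister form.
\end{itemize}
\end{thmintro}

The implication (i) $\Rightarrow$ (ii) is trivial, and (ii) $\Leftrightarrow$ (iii) is Pfister's theorem. What is new is (iii) $\Rightarrow$ (i), and its proof does not use anisotropy. Anisotropy lets us extend the product to all pairs of vectors.

\begin{corintro}
\label{cor:main}
Let $(V,q)$ be an anisotropic Pfister form of dimension at least $2$ over an infinite field $k$, and suppose $q(e)=1$. There is a product $*$ on $V(k)$ with the following properties.
\begin{itemize}
\item[a)] It is linear in the second variable, $e$ is a two-sided identity, $q(z*y)=q(z)q(y)$, and $z*(z*y)=(z*z)*y$.
\item[b)] For all $x$ and all $z\neq0$, the equation $z*y=x$ has exactly one solution $y$.
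\item[c)] For all $(x,y)$ in a dense Zariski open subset of $V\times V$, the equation $z*y=x$ has exactly one solution $z$.
\end{itemize}
\end{corintro}

\begin{remintro}
For the Euclidean form on $\R^m$, a continuous product as in (a) would make $S^{m-1}$ an $H$-space, which is possible only for $m=1,2,4,8$ \cite{Adams}. From dimension $16$ on, the products of Corollary \ref{cor:main} are therefore discontinuous. We do not claim that (c) holds for every pair with $y\neq0$, nor that each product contains the previous one as a subalgebra, as Smith's do.
\end{remintro}

The proof is an induction that passes back and forth between products and families of maximal isotropic subspaces. The graphs of the operators $S(z)$ give such a family in twice the dimension. This is the device by which Andr\'e \cite{Andre} attaches a spread to a quasifield. In the other direction we use the classical description of an orthogonal complex structure by its two isotropic eigenspaces. The point is that both passages preserve birationality.

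\section{Proof of Theorem \ref{thm:main}}
Throughout, $k$ is an infinite field with algebraic closure $\bar k$, and quadratic spaces are nonsingular of even dimension. Vector spaces are also regarded as affine spaces over $k$. The Pfister forms of dimension $2$ are the norm forms of quadratic \'etale algebras. Those of dimension $2^{n+1}$ are the forms $q\perp(-c)q$ with $c\in k^\times$ and $q$ a Pfister form of dimension $2^n$.

We use two standard theorems, both valid in every characteristic.
\begin{itemize}
\item (Witt) If $q(e)=q(e')=1$, some isometry of $(V,q)$ sends $e'$ to $e$; see \cite[\S 8]{EKM}.
\item (Pfister) An anisotropic form $q$ is a Pfister form if and only if $q(z)\cdot q\cong q$ over $k(V)$, where $z$ is the generic point of $V$; see \cite{Pfister} and \cite[\S 23]{EKM}.
\end{itemize}
For $c\neq0$ the affine quadric $\{q=c\}$ is smooth and geometrically integral. If $\dim V\geq4$, the cone $C(q)=\{q=0\}$ is geometrically integral too.

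\begin{ex}
\label{ex:start}
Let $V$ be a quadratic \'etale algebra, $q$ its norm, and $e=1$. Then $t$ is the trace, and multiplication by $z$ defines a birational composition.
\end{ex}

\subsection{From compositions to spreads}

\begin{defn}
Suppose $\dim V=2m\geq4$. A \emph{spread} on $(V,q)$ is a geometrically integral $k$-variety $B$ together with a subbundle $L\subset B\times V$ of rank $m$ such that:
\begin{itemize}
\item[(S1)] $q$ vanishes on every fibre $L_p$, and the projection $L\to C(q)$ is birational;
\item[(S2)] there are $p,p'\in B(\bar k)$ with $L_p\cap L_{p'}=0$.
\end{itemize}
\end{defn}

Thus a general isotropic vector lies in exactly one member of a spread, and two general members are complementary.

\begin{prop}
\label{prop:graph}
If $(V,q,e)$ has a birational composition $S$ and $c\in k^\times$, then $q'=q\perp(-c)q$ has a spread.
\end{prop}

\begin{proof}
By \eqref{C3}, the domain of definition of $S$ is stable under scaling, so it meets $\{q=c\}$. Let $B$ be the intersection, and set
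\[
L_z=\{(S(z)y,\,y): y\in V\}\qquad(z\in B).
\]
These graphs form a subbundle $L\cong B\times V$ of $B\times(V\oplus V)$. By \eqref{C1} the form $q'(x,y)=q(x)-cq(y)$ vanishes on them. The projection $L\to C(q')$ is the restriction of $\mu$.

Its birationality can be checked over $\bar k$. The map $\mu$ pulls the function $q(x)/q(y)$ back to $q(z)$. As $\mu$ is birational, it restricts to a birational map
\[
\{q(z)=a\}\times V\dashrightarrow\{q(x)=a\,q(y)\}
\]
for all but finitely many $a\in\bar k^\times$. By \eqref{C3}, multiplying $z$ and $x$ by $\alpha\in\bar k^\times$ carries this restriction for $a$ to the one for $\alpha^2a$. The restriction is therefore birational for every $a\in\bar k^\times$, in particular for $a=c$. This proves (S1).

For $z\in B(\bar k)$ put $\bar z=t(z)e-z$. Then $q(\bar z)=q(z)$, and \eqref{C3} shows that $\bar z\in B(\bar k)$ and $S(\bar z)=t(z)-S(z)$. By \eqref{C2},
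\[
\bigl(S(z)-S(\bar z)\bigr)^2=t(z)^2-4c.
\]
The nonzero linear form $t$ is not constant on $B$, so the right side is nonzero for general $z$. For such $z$ the operator $S(z)-S(\bar z)$ is invertible, and hence $L_z\cap L_{\bar z}=0$. This proves (S2).
\end{proof}

\subsection{From spreads to compositions}
The line joining two general vectors $x$ and $y$ meets the projective quadric in two points, and each of them lies in one member of the spread. Exactly one operator has these two members as eigenspaces and sends $y$ to $x$. The next lemma makes this precise.

\begin{lem}
\label{lem:secant}
If $(V,q)$ has a spread, there is a geometrically integral closed subvariety $\Sigma\subset\End(V)$ with the following properties.
\begin{itemize}
\item[a)] The morphism $\Phi\colon\Sigma\times V\to V\times V$, $(s,y)\mapsto(sy,y)$, is birational.
\item[b)] $\Sigma$ is stable under $s\mapsto\alpha s+\beta$ for $\alpha\neq0$.
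\item[c)] For $s$ in a dense subset of $\Sigma(\bar k)$, there are $\tau,\nu\in\bar k$ with
\[
s^2-\tau s+\nu=0,\qquad q(sy)=\nu\, q(y),\qquad b(sy,y)=\tau\, q(y)\quad\text{for all }y.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $(B,L)$ be the spread, and define open subsets
\begin{align*}
M&=\{(\lambda,p,\lambda',p')\in(\aone\times B)^2:\ \lambda\neq\lambda',\ L_p\cap L_{p'}=0\},\\
Z&=\{(\lambda,v,\lambda',v')\in(\aone\times C(q))^2:\ \lambda\neq\lambda'\}.
\end{align*}
By (S2), $M$ is nonempty, so both varieties are geometrically integral. Each has an involution $\iota$ exchanging primed and unprimed coordinates. Let $s\colon M\to\End(V)$ send a point to the operator that equals $\lambda$ on $L_p$ and $\lambda'$ on $L_{p'}$. This morphism is $\iota$-invariant. Let $\Sigma$ be the closure of its image.

Property (b) is immediate. For (c), take $s$ in the image of $M(\bar k)$ and write $y=l+l'$ with $l\in L_p$ and $l'\in L_{p'}$. Then $q(y)=b(l,l')$ and $sy=\lambda l+\lambda'l'$. The three identities follow, with $\tau=\lambda+\lambda'$ and $\nu=\lambda\lambda'$.

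For (a), consider the $\iota$-invariant morphism $\pi\colon Z\to V\times V$ given by
\[
x=\frac{\lambda v-\lambda'v'}{\lambda-\lambda'},\qquad y=\frac{v-v'}{\lambda-\lambda'}.
\]
These equations are equivalent to $v=x-\lambda'y$ and $v'=x-\lambda y$. A point of $Z$ above $(x,y)$ is thus an ordered pair of distinct roots of
\[
q(x-Ty)=q(y)T^2-b(x,y)T+q(x).
\]
On a dense open subset of $V\times V$ this polynomial is separable of degree $2$. Over that subset $\pi$ is an \'etale double cover with covering involution $\iota$. Hence
\begin{equation}
\label{eq:invariants}
k(Z)^\iota=k(V\times V).
\end{equation}

Over a point of $M$, the map $L_p\times L_{p'}\to V$, $(v,v')\mapsto(v-v')/(\lambda-\lambda')$, is a linear isomorphism. These isomorphisms identify $M\times V$ with a dense open subset of $(\aone\times L)^2$, and $\iota$ acts trivially on the factor $V$. By (S1), the projection from this open subset to $Z$ is birational. It is also $\iota$-equivariant, so \eqref{eq:invariants} gives
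\[
k(V\times V)=k(M\times V)^\iota .
\]
The formulas for $x$ and $y$ show that $x=sy$. The composite $M\times V\to Z\to V\times V$ is therefore $\Phi\circ(s\times\mathrm{id})$. Since $s$ is $\iota$-invariant, we get inclusions
\[
k(V\times V)\subset k(\Sigma\times V)\subset k(M\times V)^\iota=k(V\times V),
\]
and $\Phi$ is birational.
\end{proof}

\begin{prop}
\label{prop:composition}
If $(V,q)$ has a spread and $q(e)=1$, then $(V,q,e)$ has a birational composition.
\end{prop}

\begin{proof}
Take $\Sigma$ as in Lemma \ref{lem:secant}, and let $\ev_y\colon\Sigma\to V$ be the map $s\mapsto sy$. Since $\Phi$ is birational and commutes with the second projections, there is a dense open $U\subset V$ such that $\ev_y$ is birational for every $y\in U(\bar k)$. As $\ev_{\alpha y}=\alpha\ev_y$, we may take $U$ stable under scaling. Then $U$ meets $\{q=1\}$. This quadric has the smooth rational point $e$, so it is $k$-rational, and its $k$-points are dense because $k$ is infinite.

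Choose $e'\in U(k)$ with $q(e')=1$, and an isometry $g$ with $ge'=e$. Replacing $\Sigma$ by $g\Sigma g^{-1}$ preserves (a), (b) and (c), and makes $\ev_e$ birational. Let $S$ be the inverse of $\ev_e$, so that $S(z)e=z$.

Putting $y=e$ in (c) gives $\nu=q(se)$ and $\tau=t(se)$. This yields \eqref{C1} and \eqref{C2}. By (b), the map $\ev_e$ intertwines the actions $s\mapsto\alpha s+\beta$ and $z\mapsto\alpha z+\beta e$, which gives \eqref{C3}. Finally, $\mu=\Phi\circ(S\times\mathrm{id})$ is birational by (a).
\end{proof}

\subsection{The induction and the extension of the product}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (i) contains (ii). If (ii) holds, then $S(z)$ is an isometry from $q(z)\cdot q$ to $q$ over $k(V)$, and Pfister's theorem gives (iii).

We prove (iii) $\Rightarrow$ (i) by induction on the dimension. By Witt's theorem, the choice of $e$ does not matter. Dimension $2$ is Example \ref{ex:start}. If $q$ has a birational composition, then $q\perp(-c)q$ has a spread by Proposition \ref{prop:graph}, and so has a birational composition by Proposition \ref{prop:composition}.
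\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $S$ be a birational composition, and let $\Sigma\subset\End(V)$ be the closure of its image. The morphisms $\ev_e\colon\Sigma\to V$ and $\Phi\colon\Sigma\times V\to V\times V$ are birational. The identities
\begin{equation}
\label{eq:closed}
q(sy)=q(se)q(y),\qquad s^2-t(se)s+q(se)=0
\end{equation}
hold on all of $\Sigma$. Moreover $\Sigma$ is stable under $s\mapsto\alpha s+\beta$, even for $\alpha=0$, because it is closed.

We first show that $\ev_e$ is surjective on $k$-points. Given $z\in V(k)$, choose $w\in V(k)$ such that $S$ is defined at $z+w$. Then $S(z+\varepsilon w)$ is a $k(\varepsilon)$-point of $\Sigma$. Suppose it has a pole at $\varepsilon=0$. For some $y\in V(k)$ we then have
\[
S(z+\varepsilon w)y=\varepsilon^{-r}(v+O(\varepsilon)),\qquad r>0,\quad 0\neq v\in V(k).
\]
Since $q(v)\neq0$, the value of $q$ on this vector has a pole. That value is the polynomial $q(z+\varepsilon w)q(y)$, a contradiction. We may therefore set $\varepsilon=0$ and obtain $s\in\Sigma(k)$ with $se=z$.

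The group of maps $z\mapsto\alpha z+\beta e$, with $\alpha\in k^\times$ and $\beta\in k$, acts freely on $V(k)\setminus ke$. For one representative $z$ of each orbit, choose $s_z\in\Sigma(k)$ with $s_ze=z$. Put $s_{\alpha z+\beta e}=\alpha s_z+\beta$ and $s_{\beta e}=\beta$, and define $z*y=s_zy$.

By \eqref{eq:closed}, the norm is multiplicative and $z*z=t(z)z-q(z)e$. Hence $s_{z*z}=t(z)s_z-q(z)=s_z^2$, and (a) follows. For $z\neq0$ we have $s_z(t(z)-s_z)=q(z)\neq0$, which gives (b).

For (c), choose a dense open $V^\circ\subset V$ over which $\ev_e$ is an isomorphism. Then choose a dense open $\Omega\subset V\times V$ over which $\Phi$ is an isomorphism, small enough that $\Phi^{-1}(\Omega)\subset\ev_e^{-1}(V^\circ)\times V$. Let $(x,y)\in\Omega(k)$. Exactly one $s\in\Sigma(k)$ satisfies $sy=x$. The vector $z=se$ lies in $V^\circ$, so $s_z=s$ and $z*y=x$. If also $z'*y=x$, then $s_{z'}=s$, and so $z'=se=z$.
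\end{proof}

\begin{rem}
Take the Euclidean form on $V=\R^{2^n}$. The graphs $\{(z*y,y)\}$, for $z\in V$, cut out great spheres of dimension $2^n-1$ in $S^{2^{n+1}-1}$. By Corollary \ref{cor:main}(c), each point outside a proper algebraic subset lies on exactly one of them. In this birational sense the Hopf fibrations continue for all $n$.
\end{rem}

\end{document}
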